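\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,geometry}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmc}{{\mathrm c}}
\newcommand{\rmT}{{\mathrm T}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\LARGE\bf Conjugate Boundary Conditions, Warped Backgrounds, and a Complete Criterion for Dirac Kaluza-Klein Towers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\centerline{\large\bf Abstract}
\vspace{0.3cm}
A five-dimensional fermion with the conjugate boundary condition (CBC) on $S^1/Z_2$ has a Majorana lowest mode. Abe, Adachi and Fujimoto showed that, in flat space with a constant bulk mass, every excited Kaluza-Klein (KK) level is a Dirac fermion. We determine exactly when this holds for an arbitrary warp factor and an arbitrary orbifold-even complex mass profile. The profiles that give a Dirac tower are parametrized by one free function and one constant, and we construct the generator of their accidental U(1) symmetry. For every integer $\ell$, we also give a necessary and sufficient condition for at most $\ell$ levels to split.

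In the opposite direction, we prove that a positive convex profile with no flat segment splits every level, and we derive the asymptotic size of the splitting. As an application, the singlet towers of the CBC extended seesaw model are Dirac in flat space, whereas each of them is split at every level in the Randall-Sundrum background.

\section{Introduction}
The Standard Model does not tell us whether neutrinos are Dirac or Majorana particles. In the seesaw scenario their small masses come from heavy Majorana singlets. If these singlets propagate in an extra dimension, the same question arises at each Kaluza-Klein (KK) level. A level contains two Majorana fermions, and they make up a Dirac fermion only when their masses coincide.

A Majorana mode can be obtained from one bulk spinor by the conjugate boundary condition (CBC) \cite{GW},
\begin{equation}
\label{eq:CBC}
 \psi(z_i-z)=P\,\psi^\rmc(z_i+z),\qquad z_0=0,\quad z_1=L,
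\end{equation}
where $\psi^\rmc$ is the four-dimensional charge conjugate and $P=\pm1$. Ref.~\cite{AAF} solved the free theory in flat space, $L=\pi R$, with a constant bulk mass $m$. The lowest mode is Majorana, while each excited level is a Dirac fermion of mass $\sqrt{m^2+n^2/R^2}$ with an accidental U(1) symmetry. The same spectrum appears for a chiral-orbifold fermion with a Lorentz-invariant Majorana mass; see Ref.~\cite{dGP} and references therein. A Scherk-Schwarz phase lifts the degeneracy \cite{GW}. In warped space, related boundary conditions were examined in Ref.~\cite{BP}, and the splitting due to Majorana masses was studied in Ref.~\cite{HS}, for bulk masses by truncating the mass matrix. These works treat particular backgrounds. To our knowledge, no criterion has been given that decides the question in general.

We give such a criterion. In the conformal coordinate $z$, the warp factor and the bulk mass combine into one complex function $M(z)$. We decompose it about the midpoint of the interval as
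\begin{equation}
\label{eq:SA}
 S(z)=\frac{M(z)+M(L-z)}{2},\qquad A(z)=\frac{M(z)-M(L-z)}{2}.
\end{equation}
We obtain three results. First, all excited levels are Dirac if and only if
\begin{equation}
\label{eq:criterion}
 S'=2hA,\qquad h(z)\equiv2\int_0^z\re(S^*A)\,dx ,
\end{equation}
and the lowest mass is then $|S(0)|$. Here $A$ and $S(0)$ are arbitrary, and Ref.~\cite{AAF} is the case $A=0$. Equation \eqref{eq:criterion} is the first member of a hierarchy whose $\ell$-th higher member characterizes the towers with at most $\ell$ split levels. Second, if $M$ is positive, convex and constant on no subinterval, then no level is Dirac. This includes the Randall-Sundrum (RS) background \cite{RS} with any nonzero constant bulk mass. Third, for a smooth profile the splitting of the $n$-th level is $L|M'(L)-M'(0)|/(2\pi^2n^2)+o(n^{-2})$.

The splittings turn out to be every second spectral gap of a periodic Zakharov-Shabat operator, so some special cases follow from known mathematics. Ref.~\cite{CRW} proves that all periodic eigenvalues of this operator are double exactly when the potential changes sign under a half-period shift. This is the case $S=0$, in which the lowest mode is massless. For real $M$, the first member of our hierarchy can also be extracted from a theorem on Hill's equation \cite{ZM}, as we explain in Sec.~\ref{sec:dirac}. Examples of Hill potentials with every second gap eventually closed are given in Ref.~\cite{HV}. We have not found in the literature the criterion for complex $M$, the classification for $\ell\ge1$, or the result on convex profiles. Our proof extends the Liouville-type argument of Hochstadt used in Ref.~\cite{CRW}. The idea of relating a potential to its mirror image by a B\"acklund transformation comes from integrable boundary problems \cite{BT}.

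In Sec.~\ref{sec:CBC}, we set up the mass eigenvalue problem. The three results are derived in Sec.~\ref{sec:KK} and applied to the extended seesaw scenario in Sec.~\ref{sec:seesaw}. Section~\ref{sec:summary} contains a summary and discussion.

\section{Conjugate boundary condition and allowed mass terms}
\label{sec:CBC}
\subsection{The quadratic action}
We take the metric $ds^2=a(z)^2(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)$, with $a$ even and $2L$-periodic. Rescaling the fermion by $a^{-2}$ removes the spin connection, and the Lagrangian becomes
\begin{equation}
 \mathcal L=\bar\psi(i\gamma^\mu\partial_\mu-\gamma_5\partial_z)\psi-a\,m_1\bar\psi\psi
 +\frac a2\left(i\,m_2\,\bar\psi\psi^{5\rmc}+\text{h.c.}\right),
\end{equation}
where $\psi^{5\rmc}=\gamma_5\psi^\rmc$. The real functions $m_{1,2}(z)$ are even and periodic. They may come, for instance, from scalar vacuum expectation values. The only other Lorentz-scalar mass term, $\bar\psi\psi^{5\rmc}+\text{h.c.}$, is odd under Eq.~\eqref{eq:CBC} and would need an odd coefficient. We include neither this term nor brane-localized terms.

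Write $\psi=(\xi,\eta^\dagger)^\rmT$ with left-handed spinors $\xi,\eta$, and take $\gamma_5=\mathrm{diag}(-1,1)$. For $P=1$, the CBC says that $\chi=(\xi+\eta)/\sqrt2$ is even and $\zeta=(\xi-\eta)/\sqrt2$ is odd. Up to a total derivative, the terms without four-dimensional derivatives are
\begin{equation}
\label{eq:massop}
 -\frac12\Xi^\rmT\mathcal M\,\Xi+\text{h.c.},\qquad
 \Xi=\begin{pmatrix}\chi\\ \zeta\end{pmatrix},\qquad
 \mathcal M=\begin{pmatrix}M&-\partial_z\\ \partial_z&-M^*\end{pmatrix},
\end{equation}
with $M=a(m_1+im_2)$. We assume only that $M$ is bounded and measurable, so relations between profiles are understood almost everywhere. The choice $P=-1$ amounts to $M\to-M^*$. A constant phase of $M$ can be absorbed by opposite rephasings of $\chi$ and $\zeta$.

A chiral-orbifold fermion with a mass term $\bar\psi\psi^{5\rmc}$ also leads to Eq.~\eqref{eq:massop}, so our results apply to it as well. This reflects the SU(2) symmetry of the five-dimensional kinetic term \cite{GPQRS}.

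\subsection{The mass eigenvalue problem}
Let $\sigma=\sigma_3$ and $(\mathcal R\phi)(z)=\sigma\phi(-z)$. The Majorana masses are the singular values of $\mathcal M$ on the subspace $\mathcal R=1$. On the circle we define the self-adjoint Zakharov-Shabat operator
\begin{equation}
 H=-i\sigma(\partial_z-V_M),\qquad V_q\equiv\begin{pmatrix}0&q\\ q^*&0\end{pmatrix}.
\end{equation}
Direct multiplication gives
\begin{equation}
\label{eq:MH}
 \mathcal M^\dagger=i\sigma_1H,\qquad \mathcal M\mathcal M^\dagger=H^2,\qquad \mathcal RH\mathcal R=-H .
\end{equation}
Since $\mathcal R$ exchanges the eigenspaces of $H$ at $\pm\lambda$, the number of Majorana fermions of mass $\lambda>0$ is $\dim\ker(H-\lambda)$.

The equation $H\phi=\lambda\phi$ reads $\phi'=U\phi$ with $U=i\lambda\sigma+V_M$. Its transfer matrix $T(z,z';\lambda)$ is entire in $\lambda$ and has unit determinant. For real $\lambda$ it satisfies $T^\dagger\sigma T=\sigma$ and has the form $\left(\begin{smallmatrix}\alpha&\beta\\ \beta^*&\alpha^*\end{smallmatrix}\right)$, which we call the standard form. We set
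\begin{equation}
 T_\pm(\lambda)=T(\pm L,0;\lambda),\qquad X=T_+-T_-,\qquad D=\det X .
\end{equation}
Because $M$ is even,
\begin{equation}
\label{eq:parity}
 T_-(\lambda)=\sigma T_+(-\lambda)\sigma,\qquad X(-\lambda)=-\sigma X(\lambda)\sigma ,
\end{equation}
and $D$ is even. A solution is periodic when $X\phi(0)=0$. Thus the zeros of $D$ are real, and the positive ones are the masses. A positive mass is \emph{paired}, and describes a Dirac fermion, if $X=0$ there. Otherwise it is \emph{unpaired}.

At $\lambda=0$ the matrix $X$ is off-diagonal, so $D(0)\le0$, with equality only if $X(0)=0$. In that case the solution with $\phi(0)=e_1$ has $\mathcal R=1$ and the one with $\phi(0)=e_2$ has $\mathcal R=-1$. There is then one massless Weyl fermion, which we count as an unpaired mass.

We need two standard properties of this problem. The first concerns the order of a zero $\lambda_0$ of $D$:
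\begin{equation}
\label{eq:order}
 \begin{cases}
 D'(\lambda_0)\ne0&\text{if }X(\lambda_0)\neq0,\\
 D'(\lambda_0)=0,\quad D''(\lambda_0)>0&\text{if }X(\lambda_0)=0 .
 \end{cases}
\end{equation}
To see this, let $\mathcal T=T_-^{-1}T_+=T(2L,0)$, so that $D=\det(\mathcal T-1)=2-\tr\mathcal T$. For real $\lambda$ we have $\partial_\lambda\mathcal T=i\mathcal T\sigma W$, where $W=\int_0^{2L}T^\dagger(z,0)T(z,0)\,dz$ is positive definite and $\tr\sigma W=0$. If $\mathcal T(\lambda_0)=1$, then $D=(\lambda-\lambda_0)^2\det W+\cdots$. Otherwise $\mathcal T(\lambda_0)-1$ is a nonzero nilpotent matrix of standard form. It equals $\pm i\sigma vv^\dagger$ for some $v\ne0$, and $D'=\pm v^\dagger\sigma W\sigma v\ne0$.

The second property is the estimate for integrable potentials \cite[Lemma 3.1]{CRW},
\begin{equation}
\label{eq:asym}
 T(z,z';\lambda)=\rme^{i\lambda\sigma(z-z')}+o\big(\rme^{|\im\lambda||z-z'|}\big),\qquad z'=0,L,
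\end{equation}
as $|\lambda|\to\infty$, uniformly in $\arg\lambda$. On the circles $|\lambda|=(n+\frac12)\pi/L$ it gives
\begin{equation}
\label{eq:circle}
 X=2\sin(\lambda L)\,[i\sigma+o(1)],\qquad D=4\sin^2(\lambda L)\,[1+o(1)] .
\end{equation}
By Rouch\'e's theorem, exactly $2n+1$ masses lie below $(n+\frac12)\pi/L$ for large $n$, counted with multiplicity.

Now $D(0)\le0$, the sign of $D$ changes exactly at the unpaired positive masses, and $D\ge0$ near a paired mass. Hence an odd number of masses lies below any paired one, and the spectrum can be labeled as
\begin{equation}
 m_0<m_1^-\le m_1^+<m_2^-\le m_2^+<\cdots .
\end{equation}
The lowest mode is always unpaired. We call the $n$-th level \emph{Dirac} if $m_n^-=m_n^+$ and \emph{split} otherwise.

\section{KK mass eigenstates for a general profile}
\label{sec:KK}
\subsection{Towers with finitely many split levels}
In this subsection, we show that the number of split levels is controlled by a relation between $M$ and its mirror profile
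\begin{equation}
 \tilde M(z)=-M(L-z)=A(z)-S(z).
\end{equation}
Let $\tilde U$ and $\tilde T$ be built from $\tilde M$. Since $\tilde U(z,\lambda)=-U(L-z,-\lambda)$, we have
\begin{equation}
\label{eq:Ttilde}
 \tilde T(L,0;\lambda)=T_+(-\lambda)^{-1}=\sigma T_-(\lambda)^{-1}\sigma .
\end{equation}
We use the adjugate $\adj Y=\tr Y-Y$ of a $2\times2$ matrix. It is linear, reverses products, and equals $Y^{-1}$ when $\det Y=1$.

Suppose that exactly $\ell$ levels are split. There are then $d=2\ell+1$ unpaired masses $\mu_j$, and we put $\Pi(\lambda)=\prod_j(\lambda^2-\mu_j^2)$. By Eq.~\eqref{eq:order}, the entire function $D/\Pi$ has only double zeros, located at plus and minus the paired masses. Hence $D=\Pi F^2$, where $F$ is entire with simple zeros. Since $F^2$ is even and $F(0)\ne0$, $F$ is even. It is real on the real axis, because $F^2$ does not change sign there and is positive at the real points of the large circles.

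The matrix $X$ vanishes at every zero of $F$, so $Q=X/F$ is entire. On the large circles, Eq.~\eqref{eq:circle} gives
\begin{equation}
 Q_{ij}Q_{kl}=\Pi\,\frac{X_{ij}X_{kl}}{D}=\Pi\,\big[(i\sigma)_{ij}(i\sigma)_{kl}+o(1)\big].
\end{equation}
By Cauchy's estimates, $Q$ is a polynomial of degree $d$ with leading coefficient $\pm i\sigma$. We choose the sign of $F$ so that it is $+i\sigma$. The matrix $Q$ has the standard form for real $\lambda$, and $Q(-\lambda)=-\sigma Q(\lambda)\sigma$.

Next, both $T_-^{-1}X$ and $-(\adj X)T_+$ are equal to $T_-^{-1}T_+-1$. Dividing by $F$, we find
\begin{equation}
\label{eq:reflection}
 T_-^{-1}Q=-(\adj Q)\,T_+ .
\end{equation}
Define $K_0=-i\sigma Q$ and $K_L=i\sigma\adj Q=\sigma(\adj K_0)\sigma$. By Eq.~\eqref{eq:Ttilde}, Eq.~\eqref{eq:reflection} is equivalent to $\tilde T(L,0)K_0=K_LT_+$. Therefore the entire function
\begin{equation}
\label{eq:Kdef}
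 K(z,\lambda)=\tilde T(z,0)K_0T(z,0)^{-1}=\tilde T(z,L)K_LT(z,L)^{-1}
\end{equation}
has two representations, one from each fixed point, and it satisfies
\begin{equation}
\label{eq:K}
 \begin{gathered}
 K'=\tilde UK-KU,\\
 K(0,-\lambda)=-\sigma K(0,\lambda)\sigma,\qquad K(L,\lambda)=\sigma\,[\adj K(0,\lambda)]\,\sigma .
 \end{gathered}
\end{equation}

We now show that $K$ is a polynomial in $\lambda$ at every $z$. Let $Z$ be the matrix with columns
\begin{equation}
 \rme^{i\lambda(L-z)}T(z,L)e_1,\qquad \rme^{i\lambda z}T(z,0)e_2 .
\end{equation}
For $\im\lambda\ge0$, Eq.~\eqref{eq:asym} gives $Z=1+o(1)$. By Eq.~\eqref{eq:Kdef}, the columns of $KZ$ are $\rme^{i\lambda(L-z)}\tilde T(z,L)K_Le_1$ and $\rme^{i\lambda z}\tilde T(z,0)K_0e_2$, and both are $O(|\lambda|^d)$. Thus $K=O(|\lambda|^d)$ in the closed upper half-plane. The standard form on the real axis implies $K(z,\lambda^*)=\sigma_1K(z,\lambda)^*\sigma_1$, which extends the bound to the lower half-plane. So $K$ is a polynomial of degree at most $d$.

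The order $\lambda^{d+1}$ of Eq.~\eqref{eq:K} shows that the coefficient of $\lambda^d$ is diagonal. The diagonal part of the order $\lambda^d$ shows that it is independent of $z$. It therefore equals its value at $z=0$, the unit matrix, and $K$ is monic.

Conversely, suppose that Eq.~\eqref{eq:K} has a monic polynomial solution of degree $d=2\ell+1$. Then $Q=i\sigma K(0,\lambda)$ obeys Eq.~\eqref{eq:reflection}. That equation, rearranged, and its adjugate read
\begin{equation}
 Q\adj T_++T_-\adj Q=0,\qquad T_+\adj Q+Q\adj T_-=0 .
\end{equation}
Their difference is $X\adj Q=Q\adj X$. Hence $X\adj Q$ equals its own adjugate, so it is a scalar $\varphi(\lambda)$. This scalar is even, because $X$ and $Q$ both obey the parity relation in Eq.~\eqref{eq:parity}. Taking the determinant gives
\begin{equation}
\label{eq:detQ}
 D\det Q=\varphi^2 .
\end{equation}
At an unpaired positive mass $D$ has a simple zero, so $\det Q$ must vanish there. If there is a massless mode, $D$ has a zero of order two at the origin and $\varphi^2$ has one of order at least four, so $\det Q(0)=0$. Since $\det Q$ is a polynomial of degree $d$ in $\lambda^2$, there are at most $d$ unpaired masses.

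Finally, multiplying $K$ by $\lambda^2$ preserves Eq.~\eqref{eq:K}. We have thus proved the following.

\medskip\noindent
{\bf Result 1.} \emph{At most $\ell$ KK levels are split if and only if Eq.~\eqref{eq:K} has a solution that is a monic polynomial in $\lambda$ of degree $2\ell+1$, with absolutely continuous coefficients of standard form. Every unpaired mass is then a zero of $\det K(0,\lambda)$.}
\medskip

This condition involves only the profile, and no eigenvalue has to be computed. Write $K_{11}=\sum_{j=0}^df_j\lambda^{d-j}$ and $K_{12}=\sum_{j=0}^dg_j\lambda^{d-j}$, with $f_0=1$ and $g_0=0$. Then Eq.~\eqref{eq:K} becomes the recursion
\begin{equation}
\label{eq:recursion}
 f_j'=\tilde Mg_j^*-M^*g_j,\qquad 2i\,g_{j+1}=g_j'+Mf_j-\tilde Mf_j^*,\qquad g_{d+1}=0,
\end{equation}
with the boundary conditions
\begin{equation}
\label{eq:recBC}
 f_{\rm odd}(0)=g_{\rm even}(0)=0,\qquad f_j(L)=f_j(0)^*,\qquad g_j(L)=g_j(0).
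\end{equation}
In terms of $h$ from Eq.~\eqref{eq:criterion}, the first steps are
\begin{equation}
\label{eq:firststeps}
 g_1=-iS,\qquad f_1=ih,\qquad g_2=-\tfrac12E,\qquad E\equiv S'-2hA .
\end{equation}

\subsection{Dirac towers and the accidental U(1) symmetry}
\label{sec:dirac}
For $\ell=0$ the recursion must stop at $g_2=0$, that is, $E=0$. The conditions at $z=L$ hold automatically, since $S$ and $h$ are symmetric about the midpoint. Moreover, $\det K(0,\lambda)=\lambda^2-|S(0)|^2$. Hence \emph{all excited levels are Dirac if and only if Eq.~\eqref{eq:criterion} holds, and then $m_0=|S(0)|$.}

All solutions are obtained as follows. Choose any bounded complex $A$ with $A(L-z)=-A(z)$ and any complex number $c$, and solve the real-linear system
\begin{equation}
\label{eq:linear}
 S'=2hA,\qquad h'=2\re(S^*A),\qquad S(0)=c,\quad h(0)=0 .
\end{equation}
The reflected functions $S(L-z)$ and $h(L-z)$ solve the same differential equations and agree with $S$ and $h$ at $z=L/2$. The solution is therefore symmetric, as required, and the Dirac profiles $M=S+A$ are in one-to-one correspondence with the pairs $(A,c)$. Along the solution, $|S|^2-h^2=m_0^2$. For a real profile the system integrates to
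\begin{equation}
\label{eq:real}
 M(z)=A(z)+c\cosh\theta(z),\qquad \theta(z)=2\int_0^zA\,dx ,
\end{equation}
with $h=c\sinh\theta$. For example,
\begin{equation}
 M=\frac{\pi\epsilon}{2L}\cos\frac{\pi z}{L}+c\cosh\Big(\epsilon\sin\frac{\pi z}{L}\Big)
\end{equation}
gives a Majorana fermion of mass $|c|$ and an exactly Dirac tower for all real $\epsilon$ and $c$.

We note two consequences. If the profile respects KK parity, $A=0$, the tower is Dirac only for constant $M$. If instead the bulk mass is a nonzero real constant, $M=m\,a(z)$, the criterion reads
\begin{equation}
\label{eq:geometry}
 a_S(z)=a_S(0)\cosh\Big(2m\int_0^za_A\,dx\Big),
\end{equation}
where $a_S$ and $a_A$ are defined from $a$ as in Eq.~\eqref{eq:SA}. Unless $a_A=0$, the right-hand side increases strictly with $|m|$ at some $z$. Thus \emph{flat space is the only geometry in which the tower is Dirac for two different nonzero values of $|m|$.}

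We next construct the U(1) generator. Extend $S$ and $A$ to the circle as even functions, and $h$ as an odd function. The half-period shift $\tau:z\to z+L$ preserves $S$ and reverses the signs of $A$ and $h$. Hence
\begin{equation}
 G=-i\tau\,(\partial_z-h-V_A)
\end{equation}
is Hermitian. Moving $\tau$ to the left shows that $[G,H]$ is $-\tau\sigma$ times
\begin{equation}
 \begin{split}
 &(\partial_z-h+V_A)(\partial_z-V_S-V_A)-(\partial_z-V_S+V_A)(\partial_z-h-V_A)\\
 &\qquad=h'-2\re(S^*A)-V_E ,
 \end{split}
\end{equation}
which vanishes by Eq.~\eqref{eq:linear}. Similarly,
\begin{equation}
 G^2=-(\partial_z+h+V_A)(\partial_z-h-V_A)=H^2-m_0^2 .
\end{equation}
The derivative of $A$ cancels in both identities.

Both $G$ and $H$ anticommute with $\mathcal R$, so $\Gamma=GH$ preserves the CBC. We also have $\sigma_1H^*\sigma_1=H$ and $\sigma_1G^*\sigma_1=-G$, which give $\Gamma^\rmT=-\sigma_1\Gamma\sigma_1$. With $\mathcal M^*=i\sigma_1H$, we obtain
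\begin{equation}
 \mathcal M^*\Gamma+\Gamma^\rmT\mathcal M^*=i\sigma_1[H,\Gamma]=0 .
\end{equation}
Therefore $\delta\Xi^*=i\epsilon\,\Gamma\,\Xi^*$ is a symmetry of the quadratic action. Since $\Gamma^2=H^2(H^2-m_0^2)$, it leaves the lowest mode invariant. It gives the two Weyl fermions of the $n$-th level the charges $\pm m_n\sqrt{m_n^2-m_0^2}$, which must be opposite because the mass term is invariant. Normalizing them to $\pm1$ yields the accidental U(1). For constant $M$, the operator $G$ is the KK momentum times the KK parity, and we recover the symmetry of Ref.~\cite{AAF}. Generators containing a half-period shift are familiar from self-isospectral quantum mechanics \cite{DF}.

Let us compare with Ref.~\cite{ZM}. For smooth real $M$, the operator $H^2$ splits into Hill operators with potentials $M^2\pm M'$. That reference shows that a continuous periodic potential has all its gaps at the zone center closed exactly when it equals a constant plus $w^2+w'$, where $w$ changes sign after half a period. Equation \eqref{eq:real} agrees with this, since $M^2+M'=c^2+w^2+w'$ with $w=A+c\sinh\theta$. The reduction to a scalar Hill operator is not available when the phase of $M$ varies.

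The higher members of the hierarchy are equally explicit. For real $M$ and $\ell=1$, Eqs.~\eqref{eq:recursion} and \eqref{eq:recBC} give $f_2'=SE$ with $f_2$ real, and $g_3=i(E'/4-Sf_2)$. The last step, $g_3'=-2Af_3$ and $f_3'=-2Ag_3$ with $f_3(0)=0$, forces $g_3\propto\cosh\theta$. Thus at most one level is split if and only if
\begin{equation}
 E'=4S\Big(c_1+\int_0^zSE\,dx\Big)+c_2\cosh\theta,\qquad E(0)=0,
\end{equation}
for some real constants $c_1,c_2$. For $A=0$ this is the equation of the elliptic finite-gap profiles.

\subsection{Convex profiles}
A profile outside the above hierarchy has infinitely many split levels, but it could still have some Dirac levels. We now exclude this for a large class. Let $M\in C^2[0,L]$ be real, positive, convex, and constant on no subinterval. Suppose that $\lambda>0$ is a paired mass.

Writing $\phi=\big(\rme^{i\pi/4}(u+iv),\,\rme^{-i\pi/4}(u-iv)\big)^\rmT$, we have
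\begin{equation}
\label{eq:uv}
 u'=-(\lambda+M)v,\qquad v'=(\lambda-M)u ,
\end{equation}
and every solution is periodic. Let $(u_1,v_1)$ and $(u_2,v_2)$ start from $(1,0)$ and $(0,-1)$ at $z=0$. Since $M$ is even, $v_1$ and $u_2$ are odd, so they also vanish at $z=L$.

The polar angle of $(u,v)$ obeys $\vartheta'=\lambda-M\cos2\vartheta$. We take $\vartheta_1(0)=0$ and $\vartheta_2(0)=-\pi/2$. Linear independence gives $0<\vartheta_1-\vartheta_2<\pi$, so
\begin{equation}
 \vartheta_1(L)=j\pi,\qquad \vartheta_2(L)=j\pi-\pi/2
\end{equation}
for some integer $j$. Odd multiples of $\pi/2$ are crossed only upward, because $\lambda+M>0$. Hence $j\ge1$, and $u_2$ has exactly $j-1$ zeros in $(0,L)$.

We next locate the zeros of $v_1$. As long as $M\ge\lambda$, Eq.~\eqref{eq:uv} keeps $u_1>0$ and $v_1\le0$. Since $j\ge1$, the set $\{M<\lambda\}$ is not empty. By convexity it is an interval with endpoints $z_-<z_+$, and $M>\lambda$ outside $[z_-,z_+]$. If $z_->0$, then $\vartheta_1(z_-)<0$. Integrating backward from $L$ shows likewise that $\vartheta_1(z_+)>j\pi$ if $z_+<L$. Inside the interval, multiples of $\pi$ are crossed only upward.

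It follows that $v_1$ has consecutive zeros $x_0<\cdots<x_j$ in $[z_-,z_+]$, with $\vartheta_1(x_i)=i\pi$. We have $M<\lambda$ on $[x_0,x_j]$, except that equality may hold at $x_0=0$ or at $x_j=L$.

On each interval $(x_{i-1},x_i)$, the functions $w_1=v_1/\sqrt{\lambda-M}$ and $w_2=u_2/\sqrt{\lambda+M}$ satisfy $w_r''+q_rw_r=0$, where
\begin{equation}
 q_{1,2}=\lambda^2-M^2\mp\frac{M''}{2(\lambda\mp M)}-\frac{3M'^2}{4(\lambda\mp M)^2}.
\end{equation}
The upper signs refer to $q_1$. The difference
\begin{equation}
 q_2-q_1=\frac{\lambda M''}{\lambda^2-M^2}+\frac{3\lambda MM'^2}{(\lambda^2-M^2)^2}
\end{equation}
is nonnegative and does not vanish identically, so Sturm's comparison argument applies. If $w_2$ had no zero in $(x_{i-1},x_i)$, we could take $w_1,w_2>0$ there. The Wronskian $\omega=w_1'w_2-w_1w_2'$ obeys $\omega'=(q_2-q_1)w_1w_2$, so it would be larger at $x_i$ than at $x_{i-1}$. This contradicts $\omega(x_{i-1})\ge0\ge\omega(x_i)$.

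The argument also covers an endpoint with $M=\lambda$. There $M'\ne0$ by convexity. At a distance $s$ from that endpoint we have $v_1=O(s^2)$, $w_1=O(s^{3/2})$ and $w_1'=O(s^{1/2})$, so $\omega\to0$.

Thus $u_2$ has at least $j$ zeros in $(0,L)$, although we found exactly $j-1$. No paired mass can exist.

\medskip\noindent
{\bf Result 2.} \emph{If $M\in C^2[0,L]$ is real, positive, convex and constant on no subinterval, then $m_n^-<m_n^+$ for every $n\ge1$.}

\subsection{Size of the splitting}
Let $M\in C^2[0,L]$ be complex, and let $\lambda$ be real with $|\lambda|$ large. We remove the off-diagonal part of $U$ by the unimodular transformation
\begin{equation}
 B(z,\lambda)=\frac{1+V_b}{\sqrt{1-|b|^2}},\qquad b=\frac{iM}{2\lambda}+\frac{M'}{4\lambda^2}.
\end{equation}
The matrix $\hat U=B^{-1}UB-B^{-1}B'$ has the standard form, with
\begin{equation}
 \hat U_{11}=i\Big(\lambda-\frac{|M|^2}{2\lambda}+\frac{\rho}{\lambda^2}\Big)+O(\lambda^{-3}),\qquad
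 \hat U_{12}=\frac{|M|^2M-M''}{4\lambda^2}+O(\lambda^{-3}),
\end{equation}
where $\rho(z)$ is real and independent of $\lambda$. By the Riemann-Lebesgue lemma, $\hat U_{12}$ contributes only $o(\lambda^{-2})$ to the transfer matrix. Hence
\begin{equation}
 \begin{gathered}
 T_+=B(L,\lambda)\,\rme^{i\sigma\Theta(\lambda)}B(0,\lambda)^{-1}+o(\lambda^{-2}),\\
 \Theta(\lambda)=\lambda L-\frac{I}{2\lambda}+\frac1{\lambda^2}\int_0^L\rho\,dz,\qquad I=\int_0^L|M|^2dz .
 \end{gathered}
\end{equation}

By Eq.~\eqref{eq:parity}, $T_-$ is given by the same formula with $\Theta(-\lambda)$ and $B_-(z)=\sigma B(z,-\lambda)\sigma$. Also, $B_-^{-1}B=1+V_{M'}/(2\lambda^2)+O(\lambda^{-3})$. The matrix $B_-(L)^{-1}XB(0)$ has the standard form and determinant $D$, and its first row is
\begin{equation}
 \alpha=\rme^{i\Theta(\lambda)}-\rme^{i\Theta(-\lambda)}+o(\lambda^{-2}),\qquad
 \beta=\frac{M'(L)\rme^{-i\Theta(\lambda)}-M'(0)\rme^{i\Theta(-\lambda)}}{2\lambda^2}+o(\lambda^{-2}).
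\end{equation}
The mass condition $|\alpha|=|\beta|$ is therefore
\begin{equation}
\label{eq:masscond}
 2\,\Big|\sin\Big(\lambda L-\frac I{2\lambda}\Big)\Big|=\frac{\delta}{2\lambda^2}+o(\lambda^{-2}),\qquad
 \delta=|M'(L)-M'(0)| .
\end{equation}
For large $n$, the masses $m_n^\pm$ are the only ones between $(n\pm\frac12)\pi/L$. If $\delta>0$, then $D$ is negative where the sine vanishes and positive at these two endpoints, so one mass lies on each side of the zero of the sine. Solving Eq.~\eqref{eq:masscond}, we obtain the following, which also holds for $\delta=0$.

\medskip\noindent
{\bf Result 3.} \emph{For $M\in C^2[0,L]$ and $n\to\infty$,}
\begin{equation}
\label{eq:splitting}
 m_n^\pm=\frac{n\pi}{L}+\frac{I}{2\pi n}\pm\frac{L\,|M'(L)-M'(0)|}{4\pi^2n^2}+o(n^{-2}).
\end{equation}
This is consistent with Eq.~\eqref{eq:criterion}, which implies $M'(0)-M'(L)=2S'(0)=0$.

\section{Extended seesaw scenario in a warped background}
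\label{sec:seesaw}
We now apply these results to the singlet sector of the model of Ref.~\cite{AAF}, for one generation and before electroweak symmetry breaking. It contains a chiral-orbifold fermion $N$ with a right-handed zero mode and a CBC fermion $\Phi$. In a warped background their mass terms are
\begin{equation}
 -a\,M_\Phi\bar\Phi\Phi-\frac a{\sqrt2}\left[M_N\bar N(\Phi-\gamma_5\Phi^\rmc)+\text{h.c.}\right].
\end{equation}
Write $N=(\zeta_N,\chi_N^\dagger)^\rmT$, with $\chi_N$ even and $\zeta_N$ odd. Since $\Phi-\gamma_5\Phi^\rmc=\sqrt2\,(\chi_\Phi,-\zeta_\Phi^\dagger)^\rmT$, the action takes the form \eqref{eq:massop} with
\begin{equation}
 M(z)=a(z)\begin{pmatrix}0&M_N\\ M_N&M_\Phi\end{pmatrix}.
\end{equation}
A constant unitary rotation $\chi\to O\chi$, $\zeta\to O^*\zeta$ preserves the derivative terms and sends $M$ to $O^\rmT MO$. The system therefore separates exactly into two towers, with profiles $a(z)M_\pm$ and
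\begin{equation}
 M_\pm=\sqrt{|M_N|^2+\tfrac14M_\Phi^2}\pm\tfrac12|M_\Phi| .
\end{equation}
We assume $M_NM_\Phi\ne0$, so that $M_+>M_->0$.

In flat space both towers are Dirac, with masses $\sqrt{M_\pm^2+n^2/R^2}$. The mixing $M_N$ thus does not spoil the pairing. In any other geometry, Eq.~\eqref{eq:geometry} cannot hold for both $M_+$ and $M_-$, so at least one tower has a split level.

In the RS background with curvature $k$, we have $a=1/(1+kz)$ and $kL=\rme^{\pi kR}-1$. This profile is positive, convex and strictly decreasing. By Result~2, every level of each tower is split, for all $k,R>0$. For the tower with bulk mass $m=M_\pm$, Eq.~\eqref{eq:splitting} gives
\begin{equation}
 m_n^+-m_n^-=\frac{m\,(\rme^{\pi kR}-1)(1-\rme^{-2\pi kR})}{2\pi^2n^2}+o(n^{-2}).
\end{equation}
This formula describes the limit $n\to\infty$ in a fixed background, and it should not be used for the low levels of a strongly warped space. Result~2 has no such restriction.

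A mass in one tower may still coincide accidentally with a mass in the other. This can happen only finitely many times, because the two towers have different values of $I$ in Eq.~\eqref{eq:splitting}. For $M_\Phi=0$, in contrast, the two towers are identical and combine into Dirac fermions in any geometry.

\section{Summary and discussion}
\label{sec:summary}
We have determined when the KK modes of a free CBC fermion are Dirac particles, for any warp factor and any bounded orbifold-even mass profile. The tower is Dirac exactly when Eq.~\eqref{eq:criterion} holds. The constant mass of Ref.~\cite{AAF} belongs to an infinite-dimensional family of such profiles, whose accidental U(1) is generated by a differential operator combined with the half-period shift. Towers with finitely many split levels are classified by the recursion \eqref{eq:recursion}.

The pairing is not a general property of the free theory. With a constant bulk mass, a geometry that is not flat admits it for at most one nonzero value of $|m|$. In the RS background it fails at every level, with no gauge field or Scherk-Schwarz phase present. The same conclusions hold for bulk Majorana neutrinos with the chiral orbifold projection.

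Our analysis concerns the quadratic action with equal parities at the two fixed points. It does not cover odd-sign bulk masses, brane-localized terms, or flavor matrices that cannot be diagonalized by a constant rotation. Radiative corrections to the splittings are also left open.

\end{document}
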